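\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Paradoxical motions of graphs on spheres of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallet, Grasegger, Legersk\'y, and Schicho proved that a connected graph can be made flexible on the two-dimensional sphere exactly when it has a NAP-coloring. We determine what becomes of this theorem in higher dimensions, where a vertex can be realized either as an axis of rotation or as a point. For axes, we prove that NAP-colorings characterize flexibility on the sphere of every dimension, over the real and over the complex numbers. For points, with non-degenerate cliques, we prove that the problem is $\exists\R$-hard in every dimension $d\geq 3$, in spherical, Euclidean, and hyperbolic space. Hence no criterion of this kind exists for points unless $\mathrm{NP}=\exists\R$.
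\end{abstract}

\maketitle

\section{Introduction}

A linkage on the sphere is described by a graph, with a vertex for every joint and an edge for every bar. A graph with many edges is rigid for most lengths of the bars, and yet it may move for special ones. Gallet, Grasegger, Legersk\'y, and Schicho~\cite{GGLS21} determined when this happens on~$S^2$. A coloring of the edges in red and blue is a \emph{NAP-coloring} if both colors occur and every edge has an endpoint that meets only one color. The main theorem of~\cite{GGLS21} states that a connected graph has a flexible assignment of edge lengths on~$S^2$, with adjacent vertices neither coincident nor antipodal, if and only if it has a NAP-coloring. In this paper we study the same question on~$S^d$. All our graphs are finite, simple, and connected, and have at least one edge.

The planar counterpart of the theorem, in terms of NAC-colorings, is due to Grasegger, Legersk\'y, and Schicho~\cite{GLS19}. Clinch et al.~\cite{CGH} showed that a graph has a NAP-coloring exactly when it has a \emph{stable cut}, namely a set of pairwise non-adjacent vertices whose removal disconnects it. Both papers observe that in dimension three every non-complete graph can be made flexible, if one only asks adjacent vertices to be distinct. For polyhedra with non-degenerate faces there are necessary conditions on the edge lengths, see~\cite{GGLS22}. We know of no earlier characterization, in dimension larger than two, that excludes the trivial motions just mentioned.

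A joint on~$S^2$ is a point, and it is also the axis around which the incident bars turn. These two roles separate in higher dimensions, and we treat both.

In the first reading, a vertex is a \emph{hinge}, that is, an axis of codimension two, and an edge is a rigid link between two hinges. This is a linkage with revolute joints; see~\cite{BS08} for hinge structures in arbitrary dimension. We ask that adjacent hinges are not \emph{isoclinic}: the two principal angles between their normal planes must be different. For $d=2$ this is the condition of being neither coincident nor antipodal. Our first result extends the theorem of~\cite{GGLS21} to all dimensions (see Theorem~\ref{thm:hinges}).

\smallskip
\textbf{Theorem.} Let $d\geq 2$. A connected graph has a flexible assignment for hinges on~$S^d$ if and only if it has a NAP-coloring. This holds over the real and over the complex numbers.

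\smallskip
The statement carries over to hyperbolic space and, for $d\geq3$, to Euclidean space. It also yields a combinatorial obstruction to the flexibility of simplicial complexes. The condition on adjacent hinges cannot be weakened to having distinct axes.

As in bond theory~\cite{HSS13,GGLS21}, we look at a motion at infinity. The proof in~\cite{GGLS21} does this in a moduli space of stable curves, which is available because the absolute quadric of~$S^2$ is a rational curve. We attach instead a non-Archimedean norm to each edge, show that these norms satisfy a convexity inequality, and color red the edges that carry an extreme norm. Valuations have a long history in flexibility, see~\cite{Gai16,GLS19}, and the geometry behind our inequality is that of the space of norms of Goldman and Iwahori~\cite{GI63}. The argument itself is elementary.

In the second reading, a vertex is a point. The natural requirement is then that cliques with at most $d$ vertices span non-degenerate simplices. For $d=2$ this is again the condition of~\cite{GGLS21}, and if it is imposed only on smaller cliques, every non-complete graph is flexible. Here the answer is of a different nature (see Theorem~\ref{thm:points}).

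\smallskip
\textbf{Theorem.} Let $d\geq 3$. Deciding whether a graph has a flexible non-degenerate realization by points is $\exists\R$-hard, on the sphere~$S^d$, in Euclidean space~$\R^d$, and in hyperbolic space~$H^d$.

\smallskip
Recall that $\exists\R\supseteq\mathrm{NP}$ is the class of problems that reduce in polynomial time to the solvability of polynomial equations over~$\R$. So, unless the two classes coincide, dimension two is the last one in which flexibility by points is certified by a coloring that can be checked in polynomial time. Hardness results for linkages with \emph{given} edge lengths are known~\cite{Sch13,ADD}. In our problem the input is the graph alone, so we must also control the degenerate choices of lengths that make the problem combinatorial in dimension two.

\smallskip
\textbf{Structure of the paper.}
Section~\ref{sec:hinges} introduces hinges, flexible assignments, and their bonds. Section~\ref{sec:norms} proves the characterization by NAP-colorings and draws some consequences. Section~\ref{sec:points}, which is independent of the other two, deals with realizations by points.

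\section{Hinges and their lifts}
\label{sec:hinges}

In this section we set up linkages with revolute joints on~$S^d$, in such a way that for $d=2$ we recover the definitions of~\cite{GGLS21}. Fix $d\geq2$ and put $n=d+1$. Let $K$ be an algebraically closed field containing~$\C$, and equip $K^n$ with the bilinear form $\ip{x}{y}=\sum x_iy_i$.

\begin{definition}
A \emph{hinge} over~$K$ is a tuple $h=(h_1,\dots,h_{d-1})$ of orthonormal vectors in~$K^n$. Their span is the \emph{axis} of~$h$, and its orthogonal complement is the \emph{normal plane}. The normal plane contains exactly two isotropic lines, and their nonzero vectors are the \emph{lifts} of~$h$. Two hinges $h,h'$ are \emph{isoclinic} if some lift of~$h$ is orthogonal to some lift of~$h'$. Their \emph{relative position} is the matrix
\[
 \delta(h,h'):=\bigl(\ip{h_i}{h'_j}\bigr)_{1\leq i,j\leq d-1}\,.
\]
\end{definition}

For $d=2$, a hinge is a point of the sphere, and its lifts correspond to the left and right lifts of~\cite{GGLS21}. For two real hinges, let $\alpha,\beta\in[0,\pi/2]$ be the principal angles between the normal planes. The inner products of suitably scaled lifts are $\cos\alpha\pm\cos\beta$, so the hinges are isoclinic exactly when $\alpha=\beta$. On~$S^3$ this means that the axes are Clifford parallel.

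\begin{lemma}
\label{lem:pair}
Let $h,h'$ be hinges and let $\Delta=\delta(h,h')$.
\begin{enumerate}
 \item[(a)] The hinges are not isoclinic if and only if
 \begin{equation}
 \label{eq:admissible}
  \tr(\Delta\Delta^t)-d+3\neq\pm2\det\Delta\,.
 \end{equation}
 \item[(b)] If \eqref{eq:admissible} holds, the two axes span a non-degenerate subspace of codimension at most one.
 \item[(c)] If \eqref{eq:admissible} holds and $\delta(k,k')=\Delta$, then some element of~$\Orth_n(K)$ maps $(h,h')$ to $(k,k')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Complete $h$ and~$h'$ to orthonormal bases by vectors $e_1,e_2$ and $e'_1,e'_2$. The inner products between the two bases form an orthogonal matrix with diagonal blocks $\Delta$ and $B=(\ip{e_i}{e'_j})$. Comparing sums of squares along rows and columns gives $\tr(BB^t)=\tr(\Delta\Delta^t)-d+3$. Since the blocks are complementary, $\det B=\pm\det\Delta$. The lifts are the multiples of $e_1\pm ie_2$ and $e'_1\pm ie'_2$, and the product of their four inner products is
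\[
 \bigl((B_{11}-B_{22})^2+(B_{12}+B_{21})^2\bigr)\bigl((B_{11}+B_{22})^2+(B_{12}-B_{21})^2\bigr)\,.
\]
This equals $\tr(BB^t)^2-4(\det B)^2$, which proves~(a).

The orthogonal complement of the span of the axes is the intersection of the normal planes. A nonzero isotropic vector in it would be a common lift, orthogonal to itself. So this intersection is zero or a non-isotropic line, which proves~(b).

By~(b), the linear relations among the vectors of $h$ and~$h'$ form the kernel of their Gram matrix, and the same holds for $k$ and~$k'$. Hence $h\mapsto k$, $h'\mapsto k'$ defines an isometry between the two spans. It extends to~$K^n$ by Witt's theorem.
\end{proof}

\begin{definition}
Let $G=(V,E)$ be a graph. An \emph{assignment} $\lambda$ associates to each edge $\{u,v\}$ a complex matrix $\lambda(u,v)=\lambda(v,u)^t$ of size $d-1$ satisfying~\eqref{eq:admissible}. A map~$\rho$ from~$V$ to the hinges over~$K$ is a \emph{realization compatible with~$\lambda$} if
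\[
 \delta\bigl(\rho(u),\rho(v)\bigr)=\lambda(u,v)\quad\text{for all }\{u,v\}\in E\,.
\]
The assignment is \emph{flexible} if it has infinitely many compatible realizations over~$\C$ up to~$\Orth_n(\C)$. A \emph{real motion} is a continuous family of real realizations, compatible with a single assignment, which are not all congruent.
\end{definition}

For $d=2$, condition~\eqref{eq:admissible} reads $\Delta\neq\pm1$. This says that the spherical distance $(1-\Delta)/2$ of~\cite{GGLS21} is neither $0$ nor~$1$, so our flexible assignments are exactly theirs. In any dimension, the assignment of a real motion is flexible, because some inner product varies continuously and is not constant.

From now on $K$ is the field of Puiseux series in~$t$ over~$\C$, with the absolute value $|f|=e^{-\operatorname{ord}f}$. Nonzero complex numbers have absolute value~$1$.

\begin{definition}
A \emph{bond} of an assignment is a compatible realization~$\rho$ over~$K$ such that $|\ip{\rho(a)_i}{\rho(b)_j}|>1$ for some vertices $a,b$ and indices $i,j$.
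\end{definition}

\begin{lemma}
\label{lem:bond}
Every flexible assignment has a bond.
\end{lemma}
\begin{proof}
Let $X$ be the affine variety of compatible realizations over~$\C$. By Lemma~\ref{lem:pair}(c), up to~$\Orth_n(\C)$ we may fix the two hinges of one edge. By Lemma~\ref{lem:pair}(b), a unit vector is determined, up to two choices, by its inner products with the vectors of these two hinges. Since the assignment is flexible, some function $f=\ip{\rho(a)_i}{\rho(b)_j}$ therefore takes infinitely many values on~$X$. It is then non-constant on some irreducible curve in~$X$, and has a pole on the smooth projective model of that curve. Expanding the coordinates in a local parameter~$t$ at this pole gives a bond.
\end{proof}

\section{Norms and NAP-colorings}
\label{sec:norms}

We now turn a bond into a coloring. For $x\in K^n$ let $\|x\|=\max_i|x_i|$. This norm is invariant under~$\operatorname{GL}_n(\C)$, so it can be computed in the coordinates of any basis of~$\C^n$. It satisfies $|\ip{x}{y}|\leq\|x\|\,\|y\|$.

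\begin{definition}
For a nonzero isotropic vector $P\in\C^n$ and a real number $r>1$, we define the norm
\[
 M_{P,r}(x):=\max\Bigl\{\,r^{-1}\|x\|,\ r\,|\ip{x}{P}|,\ \min_{c\in K}\|x-cP\|\,\Bigr\}\,.
\]
\end{definition}

Let $Q\in\C^n$ be any isotropic vector with $\ip{P}{Q}\neq0$, and write $x=\alpha P+\beta Q+y$ with $y$ orthogonal to $P$ and~$Q$. Then $\|x\|=\max\{|\alpha|,|\beta|,\|y\|\}$ and $|\ip{x}{P}|=|\beta|$, while the minimum in the definition equals $\max\{|\beta|,\|y\|\}$. Hence
\begin{equation}
\label{eq:split}
 M_{P,r}(x)=\max\bigl\{r^{-1}|\alpha|,\ r|\beta|,\ \|y\|\bigr\}\,.
\end{equation}
The left-hand side does not depend on~$Q$. We use this with two different choices of~$Q$: the other lift of the same hinge, and a lift of an adjacent hinge.

\begin{lemma}
\label{lem:one}
Let $h$ be a hinge over~$\C$, and let $\sigma\in\Orth_n(K)$ fix~$h$. Then the norm $x\mapsto\|\sigma x\|$ is either $\|\cdot\|$, or $M_{P,r}$ for a lift~$P$ of~$h$ and some $r>1$.
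\end{lemma}
\begin{proof}
Let $P,Q\in\C^n$ be non-proportional lifts of~$h$. The map~$\sigma$ fixes the axis pointwise and permutes the lines $KP$ and~$KQ$. So, for some $z\in K\setminus\{0\}$, it maps the pair $(P,Q)$ to $(z^{-1}P,zQ)$ or to $(z^{-1}Q,zP)$. In both cases
\[
 \|\sigma(\alpha P+\beta Q+y)\|=\max\bigl\{|z|^{-1}|\alpha|,\ |z||\beta|,\ \|y\|\bigr\}\,.
\]
By~\eqref{eq:split}, this norm is $\|\cdot\|$ if $|z|=1$, it is $M_{P,|z|}$ if $|z|>1$, and it is $M_{Q,1/|z|}$ if $|z|<1$.
\end{proof}

\begin{lemma}
\label{lem:two}
Let $P,P'\in\C^n$ be isotropic with $\ip{P}{P'}\neq0$, and let $r,r'>1$. Then $M_{P,r}\neq M_{P',r'}$, and there is $s\in(0,1)$ such that
\[
 \|x\|\leq M_{P,r}(x)^s\,M_{P',r'}(x)^{1-s}\quad\text{for all }x\in K^n\,.
\]
\end{lemma}
\begin{proof}
Write $x=\alpha P+\beta P'+y$ with $y$ orthogonal to $P$ and~$P'$. By~\eqref{eq:split},
\begin{align*}
 M_{P,r}(x)&=\max\bigl\{r^{-1}|\alpha|,\ r|\beta|,\ \|y\|\bigr\}\,,\\
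 M_{P',r'}(x)&=\max\bigl\{r'|\alpha|,\ (r')^{-1}|\beta|,\ \|y\|\bigr\}\,.
\end{align*}
The two norms differ at~$P$. Choose $s$ with $r^s=(r')^{1-s}$. Then the right-hand side of the claimed inequality is at least each of $|\alpha|$, $|\beta|$, and~$\|y\|$.
\end{proof}

Let $\lambda$ be a flexible assignment of~$G$. Fix a bond~$\rho$ and a compatible realization~$\rho_0$ over~$\C$. By Lemma~\ref{lem:pair}(c), for each edge $e=\{u,v\}$ we can choose $g_e\in\Orth_n(K)$ with $g_e\rho(u)=\rho_0(u)$ and $g_e\rho(v)=\rho_0(v)$. We define the \emph{norm of the edge}~$e$ by
\[
 N_e(x):=\|g_ex\|\,.
\]

\begin{lemma}
\label{lem:convex}
The norms of the edges have the following properties.
\begin{enumerate}
 \item[(a)] They are not all equal.
 \item[(b)] Let $e=\{u,v\}$, and let $e'\ni u$ and $e''\ni v$ be edges with $N_{e'}\neq N_e$ and $N_{e''}\neq N_e$. Then $N_{e'}\neq N_{e''}$, and $N_e\leq N_{e'}^{\,s}N_{e''}^{\,1-s}$ for some $s\in(0,1)$.
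\end{enumerate}
\end{lemma}
\begin{proof}
Since $g_e$ is orthogonal, $|\ip{x}{y}|\leq N_e(x)N_e(y)$. Moreover $N_e(\rho(a)_i)=1$ whenever $a\in e$. If all the norms were equal, we would get $|\ip{\rho(a)_i}{\rho(b)_j}|\leq1$ for all $a,b,i,j$, and $\rho$ would not be a bond. This proves~(a).

For~(b), note that $g_{e'}g_e^{-1}$ fixes~$\rho_0(u)$. By Lemma~\ref{lem:one}, we have $N_{e'}=M_{P,r}\circ g_e$ for a lift~$P$ of~$\rho_0(u)$ and some $r>1$. In the same way, $N_{e''}=M_{P',r'}\circ g_e$ for a lift~$P'$ of~$\rho_0(v)$ and some $r'>1$. The hinges $\rho_0(u)$ and~$\rho_0(v)$ are not isoclinic, so $\ip{P}{P'}\neq0$ and Lemma~\ref{lem:two} applies.
\end{proof}

\begin{proposition}
\label{prop:nap}
A graph with a flexible assignment has a NAP-coloring.
\end{proposition}
\begin{proof}
Choose a finite set $W\subset K^n$ such that any two different norms of edges differ at some element of~$W$, and put $\Phi(N)=\sum_{w\in W}N(w)$. Among the norms of the edges, let $N^*$ be one with the largest value of~$\Phi$. Color an edge~$e$ red if $N_e=N^*$, and blue otherwise. Both colors occur by Lemma~\ref{lem:convex}(a).

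Suppose that both endpoints of an edge $e=\{u,v\}$ meet both colors. Then there are edges $e'\ni u$ and $e''\ni v$ whose color is not that of~$e$, and Lemma~\ref{lem:convex}(b) applies to them. If $e$ is blue, then $N_{e'}=N^*=N_{e''}$, which contradicts the lemma. If $e$ is red, the inequality between the weighted geometric and arithmetic means gives
\[
 N^*(w)\leq sN_{e'}(w)+(1-s)N_{e''}(w)\quad\text{for all }w\in W\,.
\]
The inequality is strict where $N_{e'}(w)\neq N_{e''}(w)$, and this happens for some $w\in W$. Summing over~$W$, we get $\Phi(N^*)<s\,\Phi(N_{e'})+(1-s)\Phi(N_{e''})\leq\Phi(N^*)$, which is absurd.
\end{proof}

\begin{theorem}
\label{thm:hinges}
For every $d\geq2$ and every connected graph~$G$, the following are equivalent:
\begin{enumerate}
 \item $G$ has a flexible assignment for hinges on~$S^d$;
 \item $G$ has a real motion by hinges on~$S^d$;
 \item $G$ has a NAP-coloring.
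\end{enumerate}
\end{theorem}
\begin{proof}
We have seen that (2) implies~(1), and (1) implies~(3) by Proposition~\ref{prop:nap}. To prove that (3) implies~(2), we extend the construction of~\cite{GGLS21}. The vertices meeting both colors are pairwise non-adjacent. Send them to the North pole of~$S^2$, and send the other vertices to general points of~$S^2$. Then turn the vertices that meet only blue edges around the polar axis. The edge lengths do not change. There is a vertex meeting only red edges and one meeting only blue edges, and their distance varies.

Now replace each point $p\in S^2\subset\R^n$ by the hinge $(p,\varepsilon_4,\dots,\varepsilon_n)$, where the~$\varepsilon_i$ are the standard basis vectors. Adjacent hinges have relative position $\operatorname{diag}(c,1,\dots,1)$ with $c\neq\pm1$, and this matrix satisfies~\eqref{eq:admissible}.
\end{proof}

In particular, every graph that moves by hinges on some sphere already moves on~$S^2$, and by~\cite{CGH} these are the graphs with a stable cut.

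The theorem transfers to the other spaces of constant curvature. A hinge in~$H^d$ or~$\R^d$ is a point~$q$ together with $d-2$ orthonormal tangent vectors at~$q$. In the hyperboloid model of~$H^d$, the vector~$iq$ and these tangent vectors form a hinge in the complexification of Minkowski space. In~$\R^d$ with $d\geq3$, the tangent vectors form a hinge on~$S^{d-1}$. We call two hinges isoclinic if the associated hinges are; in~$\R^3$ this means that the axes are parallel. During a motion, each pair of adjacent hinges must stay congruent to its initial position and must not be isoclinic.

\begin{corollary}
A connected graph has a non-trivial motion by hinges in~$H^d$, $d\geq2$, or in~$\R^d$, $d\geq3$, if and only if it has a NAP-coloring.
\end{corollary}
\begin{proof}
A non-trivial motion in~$H^d$ gives a flexible assignment by complexification. Conversely, the construction in the proof of Theorem~\ref{thm:hinges} works with~$H^2$ in place of~$S^2$.

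Consider a motion in~$\R^d$ whose associated motion on~$S^{d-1}$ is trivial. After composing with rotations, we may assume that all the tangent vectors are constant. For an edge $\{u,v\}$, the vector $q_u-q_v$ has constant length and constant inner products with the tangent vectors at~$u$ and at~$v$. By Lemma~\ref{lem:pair}(b) and continuity, it is constant. So the motion is a translation. Hence a non-trivial motion in~$\R^d$ gives a real motion on~$S^{d-1}$. Conversely, a real motion on~$S^{d-1}$ gives one in~$\R^d$ with all points~$q_v$ at the origin.
\end{proof}

For simplicial complexes the condition on adjacent hinges holds automatically. Let $\mathcal K$ be a pure simplicial complex of dimension $d-1$. Call its faces of dimension $d-2$ \emph{ridges}, and assume that any two facets are connected by a sequence of facets in which consecutive ones share a ridge.

\begin{corollary}
Suppose that $\mathcal K$ has a non-trivial continuous motion on~$S^d$ in which the facets are non-degenerate and keep their shape. Then the facets can be colored red and blue, using both colors, so that each facet has at most one ridge lying in facets of both colors.
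\end{corollary}
\begin{proof}
Let $G$ be the graph whose vertices are the ridges, two of them being adjacent if they lie in a common facet. Orthonormalizing the vertices of each ridge gives a hinge. The normal planes of adjacent hinges are different and share the normal vector of the facet, so exactly one principal angle is zero. We thus obtain a real motion of~$G$, and hence a NAP-coloring. Each facet corresponds to a clique of~$G$, and cliques are monochromatic in a NAP-coloring. Give the facet this color. Ridges lying in facets of both colors are non-adjacent in~$G$.
\end{proof}

Finally, we show that isoclinic hinges have to be excluded. A \emph{NAC-coloring} is a coloring of the edges that uses both colors and in which no cycle has exactly one edge of some color. The following is the grid construction of~\cite{GLS19}, with Clifford translations in place of translations.

\begin{proposition}
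\label{prop:nac}
Let $d\geq3$ and let $G$ have a NAC-coloring. Then there is a continuous family of real realizations by hinges on~$S^d$, not all congruent, in which adjacent hinges have different axes and constant relative position.
\end{proposition}
\begin{proof}
It suffices to treat $d=3$, since we can append $\varepsilon_5,\dots,\varepsilon_n$ to all hinges. Identify $\R^4$ with the quaternions. Choose general unit quaternions $a_v$ and~$b_v$, subject to $a_u=a_v$ on red edges and $b_u=b_v$ on blue edges, and put
\[
 \rho_\theta(v)=\bigl(a_ve^{i\theta}b_v,\ a_vie^{i\theta}b_v\bigr)\,.
\]
Multiplication by a unit quaternion on either side is an isometry, so the relative position along each edge is independent of~$\theta$. The endpoints of a red edge are not joined by a blue path, so $b_u$ and~$b_v$ are chosen independently and the axes are different. The same holds for blue edges.

If $\{u,w\}$ is red and $\{w,v\}$ is blue, then $a_u,a_v,b_u,b_v$ are chosen independently. The inner product of the first vectors of $\rho_\theta(u)$ and~$\rho_\theta(v)$ equals $-\cos2\theta$ for $a_u=b_u=1$ and $a_v=b_v=j$. Hence it is not constant for a general choice.
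\end{proof}

\begin{remark}
The triangular prism has a NAC-coloring but no NAP-coloring (see~\cite{CGH}). So for $d\geq3$ Theorem~\ref{thm:hinges} fails if adjacent hinges are only required to have different axes. We do not know a characterization under this weaker requirement.
\end{remark}

\section{Realizations by points}
\label{sec:points}

In this section everything is real. Let $\X^d$ be one of $S^d$, $\R^d$, and~$H^d$, embedded in~$\R^{d+1}$ as the unit sphere, an affine hyperplane missing the origin, or a sheet of a hyperboloid. Points are \emph{independent} if they are linearly independent in~$\R^{d+1}$. A \emph{line} is a complete geodesic.

\begin{definition}
A realization $\rho\colon V\to\X^d$ is \emph{non-degenerate} if every clique with at most $d$ vertices is sent to independent points. A \emph{motion} is a continuous family of non-degenerate realizations with constant edge lengths. The graph is \emph{flexible in~$\X^d$} if it has a \emph{non-trivial} motion, namely one in which the distance of some two vertices varies.
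\end{definition}

Non-degeneracy depends only on the edge lengths. A semialgebraic set has finitely many connected components, each path-connected, so a graph is flexible exactly when some edge lengths admit infinitely many non-congruent non-degenerate realizations. For~$S^2$ we thus have the real version of the problem in~\cite{GGLS21}. The bound~$d$ on the size of the cliques is the smallest one of interest. With the bound $d-1$, we could place all vertices but two non-adjacent ones in general position on a subspace of codimension two, and turn one of these two around it.

We use the following form of Mn\"ev's universality theorem~\cite{Mne88}.

\begin{theorem}[Kim, de Mesmay, and Miltzow~\cite{KMM24}]
\label{thm:matroid}
It is $\exists\R$-complete to decide whether a matroid of rank~$3$, given by the list of its independent sets, is representable over~$\R$.
\end{theorem}

After deleting loops and parallel elements, we may assume that the matroid~$M$ is simple. Let $\mathcal P$ be its ground set and $\mathcal L$ its set of flats of rank~$2$. A \emph{drawing} of $(\mathcal P,\mathcal L)$ consists of points $x_p$ and lines $L_\ell$ in~$\X^3$, for $p\in\mathcal P$ and $\ell\in\mathcal L$, such that $x_p\in L_\ell$ if and only if $p\in\ell$.

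\begin{lemma}
\label{lem:drawing}
The matroid~$M$ is representable over~$\R$ if and only if $(\mathcal P,\mathcal L)$ has a drawing in~$\X^3$.
\end{lemma}
\begin{proof}
A representation is a configuration in the real projective plane. A projective transformation moves its points into a small disk, which we can place in a plane of~$\X^3$. This gives a drawing.

Conversely, consider a drawing. For $p\neq q$ some flat contains~$p$ but not~$q$, so $x_p$ and~$x_q$ are independent. They span the line of the flat through $p$ and~$q$. Hence three points are dependent exactly when they lie in a common flat. A general linear map $\R^4\to\R^3$ then gives a representation.
\end{proof}

We will build a graph in which each $\ell\in\mathcal L$ has a flap that can turn only if the points of~$\ell$ lie on its axis. The difficulty is to prevent a single flap from turning alone, which is what a stable cut allows in dimension two.

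\subsection{Bodies, joints, and prisms}

\begin{definition}
A \emph{scheme} on $(\mathcal P,\mathcal L)$ consists of a finite set of \emph{bodies} and two disjoint sets of pairs of bodies, called \emph{joints} and \emph{prisms}. Among the bodies are the \emph{ground}~$O$ and a \emph{flap}~$F_\ell$ for each $\ell\in\mathcal L$, and each pair $\{O,F_\ell\}$ is a joint. The \emph{graph of the scheme} has the following vertices:
\begin{itemize}
 \item for each body, three \emph{own} vertices, which belong to it;
 \item for each joint, two vertices, which belong to both of its bodies;
 \item for each prism, three vertices belonging to one of its bodies and three belonging to the other;
 \item the elements of~$\mathcal P$, which belong to no body.
\end{itemize}
Its edges are as follows:
\begin{itemize}
 \item the vertices of each body other than~$O$ form a clique;
 \item two vertices of~$O$ are adjacent unless they come from two different joints;
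 \item the two triples of each prism are joined by a perfect matching;
 \item each $p\in\mathcal P$ is adjacent to the own vertices of~$O$, to the own vertices of~$F_\ell$ if $p\in\ell$, and to the two vertices of the joint $\{O,F_\ell\}$ if $p\notin\ell$.
\end{itemize}
\end{definition}

Consider a motion of this graph in~$\X^3$. The own vertices of a body~$B$ are independent, so they determine a continuous family~$g_B$ of orientation-preserving isometries, starting at the identity. A point with given distances from three independent points has at most two positions. By continuity, every vertex adjacent to the own vertices of~$B$ therefore moves by~$g_B$. We always normalize the motion so that $g_O=\id$, and we call~$B$ \emph{still} if $g_B=\id$. If all bodies are still, the motion is trivial.

\begin{lemma}
\label{lem:still}
Suppose that a body $B\neq O$ has a joint with a still body. If $B$ has either a second joint or a prism with a still body, then $B$ is still.
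\end{lemma}
\begin{proof}
The family~$g_B$ consists of rotations around the line~$L$ through the two vertices of the first joint. Any other vertex of~$B$ forms a triangle with these two, and so does not lie on~$L$. If $B$ is not still, each such vertex sweeps an arc of a circle around~$L$. This is impossible for the vertices of a second joint with a still body.

A fixed point at constant distance from all points of such an arc must lie on~$L$. In the case of a prism, its three vertices in the still body would therefore all lie on~$L$. This is impossible, since they form a triangle.
\end{proof}

\begin{lemma}
\label{lem:sound}
If the graph of a scheme has a motion in which no flap is still, then $(\mathcal P,\mathcal L)$ has a drawing.
\end{lemma}
\begin{proof}
Let $x_p$ be the position of~$p$, which is constant because $p$ moves by~$g_O$. Let $L_\ell$ be the line through the vertices of the joint $\{O,F_\ell\}$. If $p\in\ell$, then $p$ also moves by~$g_{F_\ell}$. So $x_p$ is fixed by a non-trivial rotation around~$L_\ell$, and lies on~$L_\ell$. If $p\notin\ell$, then $p$ forms a triangle with the vertices of the joint, so $x_p\notin L_\ell$.
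\end{proof}

To construct motions, it is enough to say how the bodies move.

\begin{lemma}
\label{lem:build}
Fix a scheme and a drawing. For each body~$B$, let $g_B(\theta)$ be a continuous family of isometries with $g_B(0)=\id$. Assume that $g_O=\id$, that $g_{F_\ell}$ is a non-constant family of rotations around~$L_\ell$, and that the following hold.
\begin{enumerate}
 \item[(a)] Each joint $\{A,B\}$ has a line on which $g_A(\theta)$ and~$g_B(\theta)$ agree pointwise for all~$\theta$. The line of $\{O,F_\ell\}$ is~$L_\ell$. Different joints of a body other than~$O$ have different lines.
 \item[(b)] Each prism $\{A,B\}$ has an isometry~$\tau$, which is neither the identity nor the antipodal map of~$S^3$, such that for every point~$x$ the distance between $g_A(\theta)x$ and $g_B(\theta)\tau x$ is independent of~$\theta$.
\end{enumerate}
Then the graph of the scheme is flexible in~$\X^3$.
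\end{lemma}
\begin{proof}
Place each $p\in\mathcal P$ at~$x_p$, the own vertices at general points, and the vertices of each joint at general points of its line. Place the ends of each matching edge of a prism at $x$ and~$\tau x$, for a general point~$x$. Let the vertices of each body~$B$ move by~$g_B$, and keep the points~$x_p$ fixed. All edge lengths are constant. The own vertices of the flaps move while the ground does not, so some distance varies.

It remains to check non-degeneracy. For each single edge or triangle, degeneracy is an analytic condition on a connected manifold of choices, so it suffices to see that it does not hold identically. For a matching edge this follows from the assumption on~$\tau$. Every other edge lies in a triangle.

No triangle contains a matching edge, because the two bodies of a prism share no vertex. Hence the vertices of a triangle are chosen independently of each other. If none of them is in~$\mathcal P$, each ranges over a line or over~$\X^3$, and they are always dependent only if all three range over the same line. In that case two of them come from different joints. Being adjacent, they lie in a common body other than~$O$, contrary to~(a). If one vertex is $p\in\mathcal P$, each of the other two ranges over~$\X^3$ or over a line missing~$x_p$. So the three points are independent for a general choice.
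\end{proof}

\subsection{The sphere and hyperbolic space}

Let $G_M$ be the graph of the following scheme. Besides the ground and the flaps, there are a body~$F$ and, for each $\ell\in\mathcal L$, a body~$F'_\ell$. Every body other than~$O$ has a joint with~$O$. The prisms are the pairs $\{F,F'_\ell\}$ and $\{F'_\ell,F_\ell\}$.

\begin{proposition}
\label{prop:curved}
Let $\X^3$ be $S^3$ or~$H^3$. Then $G_M$ is flexible in~$\X^3$ if and only if $M$ is representable over~$\R$.
\end{proposition}
\begin{proof}
The prisms connect all the bodies other than~$O$. By Lemma~\ref{lem:still}, if one of these bodies is still, then all are. So in a non-trivial motion no flap is still, and $M$ is representable by Lemmas~\ref{lem:sound} and~\ref{lem:drawing}.

Conversely, fix a drawing. Call an isometry~$\tau$ \emph{adapted} to a line~$L$ if it is neither the identity nor the antipodal map, and the distance between $y$ and~$\tau y$ does not change when $y$ turns around~$L$. We claim that there are a line~$L$ and isometries $\tau_\ell,\tau'_\ell$ such that $\tau_\ell$ is adapted to~$L$, $\tau'_\ell$ is adapted to~$\tau_\ell L$, and $\tau'_\ell\tau_\ell L=L_\ell$.

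View $S^3$ as the unit quaternions, and let $L$ be the circle of unit complex numbers. Every line has the form $aLb$ with unit quaternions $a,b$. Replacing them by $ae^{i\varphi}$ and $e^{i\psi}b$, we may assume $a,b\neq\pm1$. The maps $y\mapsto ay$ and $y\mapsto yb$ displace all points by the same distance, so they are adapted to every line. This proves the claim for~$S^3$.

In~$H^3$, choose a line~$L$ sharing no ideal endpoint with any~$L_\ell$. Let $L'_\ell$ join an endpoint of~$L$ to an endpoint of~$L_\ell$. Two different lines with a common endpoint are vertical in a suitable upper half-space model. The horizontal translation taking the first to the second is adapted to the first, because its displacement depends only on the height. Applying this to $(L,L'_\ell)$ and to $(L'_\ell,L_\ell)$ proves the claim for~$H^3$.

Now let $g_F(\theta)$ be the rotation by~$\theta$ around~$L$, and put
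\[
 g_{F'_\ell}=\tau_\ell\,g_F\,\tau_\ell^{-1}\,,\qquad g_{F_\ell}=\tau'_\ell\,g_{F'_\ell}\,(\tau'_\ell)^{-1}\,.
\]
These are rotations around $\tau_\ell L$ and~$L_\ell$. Each body other than~$O$ has only one joint, so condition~(a) of Lemma~\ref{lem:build} holds. Since $g_{F'_\ell}\tau_\ell x=\tau_\ell g_Fx$ and $\tau_\ell$ is adapted to~$L$, condition~(b) holds for $\{F,F'_\ell\}$. In the same way it holds for $\{F'_\ell,F_\ell\}$.
\end{proof}

\begin{remark}
The motions in Theorem~\ref{thm:hinges} can always start from a realization with rational coordinates. This already fails for points on~$S^3$. Let $M$ be a matroid of rank~$3$ that is representable over~$\R$ but not over~$\mathbb Q$, such as the Perles configuration (see~\cite{Zie08}). Then $G_M$ is flexible on~$S^3$. By the proof of Lemma~\ref{lem:sound}, every realization in a non-trivial motion contains a drawing of~$M$, and so is not rational.
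\end{remark}

\subsection{Euclidean space}

In~$\R^3$, translations couple only flaps with parallel axes. To couple different directions we use closed loops of four cranks.

Let $(\mathcal P^*,\mathcal L^*)$ be the disjoint union of three copies of $(\mathcal P,\mathcal L)$. Let $G^*_M$ be the graph of the following scheme on $(\mathcal P^*,\mathcal L^*)$. We start with the ground, the flaps, and their joints. For every set of four flaps, numbered $F_1,\dots,F_4$ in any order, we add a \emph{loop}. It consists of five new bodies $C_1,B_2,C_2,B_3,C_3$, of a joint between any two consecutive bodies in the sequence
\[
 F_1,\ C_1,\ B_2,\ C_2,\ B_3,\ C_3,\ F_4\,,
\]
and of the prisms
\[
 \{O,C_1\},\quad\{C_1,C_2\},\quad\{C_2,C_3\},\quad\{C_3,O\},\quad\{F_2,B_2\},\quad\{F_3,B_3\}\,.
\]

\begin{lemma}
\label{lem:loop}
If three of the flaps of a loop are still, then so are the fourth flap and the five new bodies.
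\end{lemma}
\begin{proof}
The loop is symmetric under reversal, so we may assume that $F_3$, $F_4$, and one of $F_1,F_2$ are still. We apply Lemma~\ref{lem:still} repeatedly. First, $C_3$, $B_3$, and~$C_2$ are still, by their prisms with $O$, $F_3$, and~$C_3$.

If $F_2$ is still, then $B_2$ and~$C_1$ are still, by their prisms with $F_2$ and~$O$. Then $F_1$ is still, by its joints with $O$ and~$C_1$.

If $F_1$ is still, then $C_1$ is still, by its prism with~$O$. Then $B_2$ is still, by its two joints, and $F_2$ is still, by its prism with~$B_2$.
\end{proof}

\begin{proposition}
\label{prop:flat}
The graph~$G^*_M$ is flexible in~$\R^3$ if and only if $M$ is representable over~$\R$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:loop}, if three flaps are still, then all flaps are still, and hence so are all bodies. So in a non-trivial motion at most two flaps are still. One of the three copies of~$\mathcal L$ then has no still flap. The proof of Lemma~\ref{lem:sound} gives a drawing of this copy, and $M$ is representable.

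Conversely, let $M$ be representable. By choosing a general line at infinity, we obtain a planar drawing without parallel lines. Put three copies of it in three parallel planes, turned so that no two lines are parallel. This is a drawing of $(\mathcal P^*,\mathcal L^*)$. Choose a unit direction vector~$\nu_\ell$ for each line~$L_\ell$. Let $g_{F_\ell}(\theta)$ be the rotation by~$\theta$ around the oriented line~$L_\ell$, and let $R_\ell(\theta)$ be its linear part.

Consider a loop, and index these data by $j=1,\dots,4$. For $w$ orthogonal to~$\nu_j$ we have
\[
 R_j(\theta)w=\operatorname{Re}\bigl(e^{i\theta}\xi\bigr)\,,\quad\text{where }\xi=w-i\,\nu_j\times w\,.
\]
As $w$ varies, $\xi$ ranges over an isotropic complex line in~$\C^3$. Since the~$\nu_j$ are pairwise non-parallel, these lines are four different points of a smooth conic. Any three of them are independent, so they satisfy a linear relation in which all four terms are nonzero. Hence there are nonzero vectors~$w_j$, orthogonal to~$\nu_j$, such that
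\[
 R_1(\theta)w_1+\dots+R_4(\theta)w_4=0\quad\text{for all }\theta\,.
\]
Put $s_k(\theta)=\sum_{j\leq k}R_j(\theta)w_j$, so that $s_0=s_4=0$, and let $T_k(\theta)$ be the translation by~$s_k(\theta)$. We define
\begin{align*}
 g_{C_k}(\theta)&=T_k(\theta)\,T_k(0)^{-1}\qquad(k=1,2,3)\,,\\
 g_{B_2}(\theta)&=T_1(\theta)\,g_{F_2}(\theta)\,T_1(0)^{-1}\,,\\
 g_{B_3}(\theta)&=T_3(\theta)\,g_{F_3}(\theta)\,T_3(0)^{-1}\,.
\end{align*}
We check the conditions of Lemma~\ref{lem:build}, writing $B_1=F_1$, $B_4=F_4$, and $C_0=C_4=O$.

Let $k\in\{j-1,j\}$ and $y\in L_j$. Since $g_{F_j}(\theta)(y\pm w_j)=y\pm R_j(\theta)w_j$, both $g_{B_j}(\theta)$ and~$g_{C_k}(\theta)$ send $y+s_k(0)$ to $y+s_k(\theta)$. So we take $L_j+s_k(0)$ as the line of the joint $\{B_j,C_k\}$. The two lines on each of $C_1,C_2,C_3$ are not parallel, and the two lines on~$B_j$ differ by the nonzero normal vector~$w_j$. A flap may have joints in several loops. We can multiply the four vectors~$w_j$ of each loop by a common general real number, and then the lines of these joints are different as well. Hence (a) holds.

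For the prism $\{C_{k-1},C_k\}$, let $\tau$ be the translation by~$w_k$. Then
\[
 g_{C_k}(\theta)\tau x-g_{C_{k-1}}(\theta)x=R_k(\theta)w_k\,.
\]
For $\{F_2,B_2\}$ and $\{F_3,B_3\}$, take $\tau=T_1(0)$ and $\tau=T_3(0)$. The corresponding differences are $s_1(\theta)=R_1(\theta)w_1$ and $s_3(\theta)=-R_4(\theta)w_4$. All these vectors have constant nonzero length, so (b) holds.
\end{proof}

\subsection{Higher dimensions}

We pass to higher dimensions by coning, a standard operation in rigidity theory~\cite{Whi83}. The \emph{cone} over~$G$ is obtained by adding a vertex~$o$ adjacent to all vertices of~$G$.

\begin{lemma}
\label{lem:cone}
A graph is flexible on~$S^d$ if and only if its cone is flexible in~$\X^{d+1}$.
\end{lemma}
\begin{proof}
We may assume that $o$ stays fixed during a motion. In polar coordinates around~$o$, every other vertex~$v$ has a constant radius~$r_v$ and a direction $y_v\in S^d$. By the law of cosines, the distance between $u$ and~$v$ is constant if and only if $\ip{y_u}{y_v}$ is constant. A set of vertices is independent together with~$o$ if and only if its directions are independent. So a non-trivial motion of the cone gives one of the graph on~$S^d$.

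Conversely, take a non-trivial motion on~$S^d$ and choose general radii. Only the cliques with $d+1$ vertices that avoid~$o$ remain to be checked. In suitable coordinates of~$\R^{d+2}$, the vertex~$v$ is proportional to $(y_v,\kappa_v)$, where $\kappa_v$ is $\cot r_v$, $1/r_v$, or $\coth r_v$. Any $d$ directions of the clique are independent, so its directions satisfy at most one linear relation up to scaling. General values~$\kappa_v$ do not satisfy it.
\end{proof}

The graphs $G_M$ and~$G^*_M$ are connected and can be computed from~$M$ in polynomial time. Theorem~\ref{thm:matroid} and Propositions~\ref{prop:curved} and~\ref{prop:flat} thus settle dimension three. For $d>3$, we take the cone $d-3$ times over~$G_M$ and apply Lemma~\ref{lem:cone}, starting from~$S^3$. We have proved the following.

\begin{theorem}
\label{thm:points}
Let $d\geq3$, and let $\X^d$ be $S^d$, $\R^d$, or~$H^d$. Deciding whether a connected graph is flexible in~$\X^d$ is $\exists\R$-hard. In particular, unless $\mathrm{NP}=\exists\R$, these graphs are not characterized by the existence of a coloring, or of any other certificate of polynomial size, that can be verified in polynomial time.
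\end{theorem}

\end{document}
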